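\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sn}{\mathcal S^\nu}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Cp}{\operatorname{Cap}}

\title{Sharp Conditions for the Vanishing Viscosity Limit\\ and for Vorticity Concentration in a Rotating Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopes Filho, Mazzucato, Nussenzveig Lopes and Taylor \cite{LMNT} showed that circularly symmetric viscous flow in a disk tends to its inviscid limit in $H^{\sigma,q}$, $\sigma q<1$, if the angular velocity $\alpha$ of the boundary is in $L^p$ with $p$ large, and that vorticity concentrates on the boundary if $\alpha$ has bounded variation. We allow $\alpha$ to be any distribution, give a necessary and sufficient condition for each conclusion, and find the exact rate of convergence. For every $p\ge1$ we characterize the sets of times at which convergence can fail. We find the optimal moduli of continuity for vorticity concentration at every time and at almost every time. Finally, if $\alpha$ is merely bounded from one side, concentration occurs on a set of times of Hausdorff dimension one. This is false under any integrability condition, and false on an annulus.
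\end{abstract}

\section{Introduction}\label{s1}

Let $D\subset\RR^2$ be the open unit disk. We consider the Navier-Stokes system
\begin{equation}\label{ns}
\pa_tu^\nu+\nabla_{u^\nu}u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\qquad \operatorname{div}u^\nu=0,
\end{equation}
for a fluid that adheres to a rotating wall and starts from a circularly symmetric state:
\begin{equation}\label{data}
u^\nu(t,x)=\frac{\alpha(t)}{2\pi}x^\perp\ \text{ on }\pa D,\qquad u^\nu(0,x)=u_0(x)=s_0(|x|)x^\perp .
\end{equation}
Here $x^\perp=(-x_2,x_1)$, and $\alpha$ is supported in $[0,\infty)$. The field $u_0$ is a steady Euler flow. The symmetry persists and makes the convective term a gradient, so $u^\nu$ solves the heat equation \cite[Proposition 1.1]{LMNT}. Thus
\begin{equation}\label{split}
u^\nu(t)=e^{\nu tA}u_0+\Sn\alpha(t),
\end{equation}
where $A$ is the Dirichlet Laplacian and $\Sn\alpha$ is the flow that the wall drives from rest. We ask for which $\alpha$ and which $t$ one has
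\begin{equation}\label{vv}
\lim_{\nu\searrow0}\|u^\nu(t)-u_0\|_{H^{\sigma,q}(D)}=0 .
\end{equation}
Throughout the paper,
\begin{equation}\label{gam}
1<q<\infty,\qquad 0\le\sigma<\frac1q,\qquad \gamma=\frac12\Bigl(\frac1q-\sigma\Bigr).
\end{equation}
The energy norm corresponds to $q=2$, $\sigma=0$, $\gamma=1/4$.

Convergence in the energy norm was obtained by Matsui \cite{Mat} and Bona and Wu \cite{BW} for $\alpha=0$, follows from Wang \cite{W} for $\alpha\in H^1_{\rm loc}$, and was proved in \cite{LMN} for $\alpha$ of bounded variation. The main result of \cite{LMNT} (Propositions 4.2--4.3) is that \eqref{vv} holds locally uniformly in $t$ if $u_0\in H^{\sigma,q}(D)$ and
\begin{equation}\label{old}
\alpha\in L^p,\qquad p>1/\gamma,
\end{equation}
with the bound $O(\nu^{\gamma-\ep})$ on $\Sn\alpha$. For $\alpha$ of bounded variation and $\rot u_0\in L^1(D)$, Propositions 9.6--9.7 of that paper give
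\begin{equation}\label{conc}
\rot u^\nu(t)\longrightarrow\rot u_0+(\alpha(t-)-b)\mu,\qquad b=2\pi s_0(1),
\end{equation}
weak$^*$ as measures on $\overline D$, where $\mu$ is normalized arc length on $\pa D$. Later papers treat the rate $\nu^{1/4}$ and the production of vorticity for regular data \cite{K1,K2}, channel and pipe flows \cite{MT,GKLMN}, and anisotropic viscosity \cite{GMM}. There is also a trace theory for the heat equation with rough boundary data \cite{LV,Hu}, phrased in norms that are integrated in time. We know of no earlier necessary and sufficient condition for \eqref{vv} at a given time, and of no weakening of the bounded variation hypothesis in \eqref{conc}.

We settle both questions for an arbitrary distribution $\alpha$. The answers involve the profile
\begin{equation}\label{prof}
U(t,y)=(P_y*\alpha)(t),\qquad P_y(s)=\frac{y}{2\sqrt\pi\,s^{3/2}}\,e^{-y^2/4s}\,1_{\{s>0\}},\qquad y>0.
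\end{equation}
We show that \eqref{vv} holds if and only if $U(t,\cdot)\in H^{\sigma,q}(\RR^+)$, and that the rate is then exactly $\nu^\gamma$. For uniform convergence in $t$, it suffices that the \emph{angle} of rotation be H\"older continuous of some order above $1-\gamma$, and order $1-\gamma$ is necessary.

In the whole range $1\le p\le1/\gamma$ left out by \eqref{old}, we prove that \eqref{vv} can fail on all of a set $E\subset(0,\infty)$, for some $\alpha\in L^p_{\rm loc}$, if and only if
\begin{equation}\label{exc}
\begin{cases}
\Cp_{\gamma q,\;p/q}(E)=0,& q<p\le1/\gamma,\\
\mathcal H^{1-\gamma p}(E)=0,& 1<p\le q,\\
\Cp_{\gamma q/(q+1),\;1+1/q}(E)=0,& p=1.
\end{cases}
\end{equation}
Here $\Cp$ denotes Bessel capacity and $\mathcal H$ Hausdorff measure.

Vorticity concentrates at time $t$ exactly when $U(t,\cdot)$ has finite variation. A modulus of continuity $\varpi$ for $\alpha$ guarantees this at every time if and only if
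\begin{equation}\label{dini}
\int_0^{1/2}\frac{\varpi(h)}h\,dh<\infty,
\end{equation}
and at almost every time if and only if
\begin{equation}\label{half}
\int_0^{1/2}\frac{\varpi(h)}{h\sqrt{\log(1/h)}}\,dh<\infty .
\end{equation}
With no continuity at all, a one-sided bound on $\alpha$ forces concentration on a set of times of Hausdorff dimension one in every interval. No integrability condition on $\alpha$ guarantees even one such time.

The dimension result is a caloric counterpart of Bourgain's theorem on the radial variation of positive harmonic functions \cite{B1,B2}; see also \cite{MH,FMR}. We use his idea of perturbing the Poisson semigroup. The new difficulty is that the kernels $P_y$ obey a Harnack inequality in one direction only. Our counterexamples are relatives of those of Rudin \cite{R} and Jones \cite{J}. Circular symmetry is used throughout, and we make no claim about flows without it.

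In \S\ref{s2} we reduce the flow to the profile \eqref{prof}. The criterion for \eqref{vv} is proved in \S\ref{s3} and made explicit in \S\ref{s4}, and \eqref{exc} is proved in \S\ref{s5}. The positive results on vorticity occupy \S\S\ref{s6}--\ref{s7}, and \S\ref{s8} shows that they are sharp. The annulus is discussed in \S\ref{s9}.

\section{Solutions with distributional driving motion}\label{s2}

As in \cite{LMNT}, a subscript $\flat$ indicates support in $[0,\infty)$. We take $0<\nu\le1$. The relation $X\asymp Y$ means $cY\le X\le CY$, where both sides may be infinite.

Let $\alpha\in\mathcal D'_\flat(\RR)$ and $T>0$. On $(-\infty,T+1)$ we can write $\alpha=\pa_t^ng$ with $n\ge1$ and $g\in C_\flat(\RR)$, and there we put $\Sn\alpha=\pa_t^n\Sn g$. Since $\Sn$ is causal and commutes with $\pa_t$, this does not depend on the choices made, and it extends the definition in \cite[\S2]{LMNT}. The field $\Sn\alpha$ is smooth on $\RR\times D$ and takes its boundary values as a distribution in $t$. So \eqref{split} solves \eqref{ns} classically in the open disk, and $u^\nu(t)$ is defined for every $t>0$.

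We abbreviate $P_y*f$ to $P_yf$. Recall that $\pa_sP_y=\pa_y^2P_y$ and
\begin{equation}\label{semi}
P_yP_z=P_{y+z},\qquad \int P_y\,ds=1,\qquad \widehat{P_y}(\xi)=e^{-y\sqrt{i\xi}}.
\end{equation}
With $\kappa(\zeta)=\zeta^{1/2}e^{-\zeta/8}$, differentiation of \eqref{prof} gives
\begin{equation}\label{ker}
s|y\pa_yP_y(s)|+s^2|\pa_sP_y(s)|+s^2|y\pa_y\pa_sP_y(s)|\le C\kappa(y^2/s).
\end{equation}
For $t\le T$ we have $U=\pa_y^{2n}P_yg$, and hence
\begin{equation}\label{decay}
|\pa_y^jU(t,y)|\le C_j\|g\|_{L^\infty(0,T)}\,e^{-y^2/8T},\qquad y\ge1/4 .
\end{equation}

Fix $\chi\in C_0^\infty([0,1/2))$ with $\chi=1$ on $[0,1/4]$. For a function $w(z)$ vanishing for $z\ge1/2$, set
\[
\cJ w(x)=\frac{x^\perp}{2\pi|x|^{3/2}}\,w(1-|x|).
\]
The next result comes from a boundary layer expansion of the usual kind. What matters is that it expresses the flow at time $t$ through the profile at that same time.

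\begin{proposition}\label{red}
Let $\alpha\in\mathcal D'_\flat(\RR)$, $T>0$, and $f^\nu(t,z)=\chi(z)U(t,z/\sqrt\nu)$. There is a Volterra operator
\[
Kf(z)=\int_z^{1/2}k(z,z')f(z')\,dz'\quad(z<1/2),\qquad Kf(z)=0\quad(z\ge1/2),
\]
with $k\in C^\infty([0,1/2]^2)$ independent of $t$ and $\nu$, such that
\begin{equation}\label{rep}
\bigl\|\Sn\alpha(t)-\cJ(I+K)f^\nu(t)\bigr\|_{W^{1,\infty}(D)}\le C\nu,\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $g\in C^\infty_\flat(\RR)$, provided $C$ depends only on $n$, $T$ and $\|g\|_{L^\infty(0,T)}$. Indeed, when $g$ is mollified, both terms in \eqref{rep} converge with their derivatives on compact subsets of $D$.

A computation in polar coordinates shows that $\Delta\cJ w=\cJ(w''-Qw)$, where $Q(z)=\frac34(1-z)^{-2}$. Define
\[
W_0(t,z)=U(t,z/\sqrt\nu),\qquad W_{j+1}(t,z)=\int_z^\infty W_j(t,z')\,dz'.
\]
Each $W_j$ solves $\pa_tW_j=\nu\pa_z^2W_j$, and $W_{2n}=\nu^nP_{z/\sqrt\nu}\,g=O(\nu^n)$. On $[0,1/2]$ define
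\[
a_0=1,\qquad 2a_{j+1}'=a_j''-Qa_j,\qquad a_{j+1}(0)=0,
\]
and let $w=\sum_{j=0}^{2n}a_jW_j$. Then $w(t,0)=\alpha(t)$, and by telescoping
\[
(\pa_t-\nu\pa_z^2+\nu Q)w=\nu(Qa_{2n}-a_{2n}'')W_{2n}=O(\nu^2).
\]
By \eqref{decay}, multiplication by $\chi$ adds only exponentially small errors. So $\Sn\alpha-\cJ(\chi w)$ solves the heat equation with zero initial and boundary data and a source that is $O(\nu^2)$ in $L^\infty$. Now $e^{sA}:L^\infty\to C^1(\overline D)$ has norm $O(s^{-3/4})$, by analyticity of the semigroup on $L^5$ and the embedding $H^{3/2,5}\subset C^1$. Duhamel's formula bounds the difference by $C\nu^{5/4}$ in $C^1(\overline D)$.

Finally, with $k(z,z')=\sum_{j=1}^{2n}a_j(z)(z'-z)^{j-1}/(j-1)!$, we have
\[
\chi w-(I+K)f^\nu=\int_z^\infty k(z,z')\bigl(\chi(z)-\chi(z')\bigr)W_0(t,z')\,dz'.
\]
The integrand vanishes unless $z'\ge1/4$, so this is exponentially small in $C^1$.
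\end{proof}

The Neumann series gives $(I+K)^{-1}=I+K'$, where $K'$ is an operator of the same form with a $C^1$ kernel. Since $Kf(z)$ involves only $z'\ge z$, this holds on continuous functions on $(0,1/2]$, however singular at $0$. Also
\begin{equation}\label{volt}
K,\,K':L^r(\RR^+)\longrightarrow W^{1,r}(\RR^+),\qquad 1\le r<\infty .
\end{equation}

\section{A criterion for $L^q$-Sobolev limits}\label{s3}

Extend a function $f$ on $\RR^+$ by zero. Put $[f]=\||\pa_y|^\sigma f\|_{L^q(\RR)}$ if the extension is in $H^{\sigma,q}(\RR)$, and $[f]=\infty$ otherwise. Because $\sigma<1/q$,
\begin{equation}\label{facts}
\|f\|_{H^{\sigma,q}(\RR^+)}\asymp\|f\|_{L^q}+[f],\qquad \|y^{-\sigma}f\|_{L^q}\le C[f],\qquad [f(\cdot/\sqrt\nu)]=\nu^\gamma[f].
\end{equation}
The first relation is the boundedness of extension by zero \cite{St}, the second is the fractional Hardy inequality \cite{SW}, and the third is scaling.

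If $f\in C^1(0,\infty)$ and $f,f'$ decay rapidly at infinity, then also
\begin{equation}\label{up}
[f]\le C\bigl(\|y^{-\sigma}f\|_{L^q}+\|y^{1-\sigma}f'\|_{L^q}\bigr).
\end{equation}
To see this, apply complex interpolation between $L^q(\RR^+)$ and $W^{1,q}(\RR^+)$ to the family $e^{(\zeta-\sigma)^2}y^{\zeta-\sigma}f$, $0\le\operatorname{Re}\zeta\le1$. This gives \eqref{up} with the extra term $\|y^{1-\sigma}f\|_{L^q}$ on the right. The extra term disappears on replacing $f$ by $f(\cdot/\ep)$ and letting $\ep\searrow0$.

We set
\[
N_\alpha(t)=[U(t,\cdot)]\in[0,\infty].
\]

\begin{proposition}\label{crit}
Let $\alpha\in\mathcal D'_\flat(\RR)$ and $T>0$. There are $c,C>0$, independent of $t$ and $\nu$, such that
\begin{equation}\label{two}
c\nu^\gamma N_\alpha(t)-C\nu\le\|\Sn\alpha(t)\|_{H^{\sigma,q}(D)}\le C\nu^\gamma N_\alpha(t)+C\nu,\qquad 0\le t\le T.
\end{equation}
Hence, for $u_0\in H^{\sigma,q}(D)$, the limit \eqref{vv} holds at time $t$ if and only if $N_\alpha(t)<\infty$. It is uniform on a set $E\subset[0,T]$ if and only if $N_\alpha$ is bounded on $E$. If $N_\alpha(t)=\infty$, then $u^\nu(t)\notin H^{\sigma,q}(D)$ for every $\nu$.
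\end{proposition}

\begin{proof}
Let $f$ be smooth on $(0,\infty)$ and vanish for $z\ge1/2$. After insertion of a cutoff that vanishes near $x=0$, the map $\cJ$ is bounded in the $L^q$ and $W^{1,q}$ norms. So is its left inverse, given by averaging over circles. Interpolation and \eqref{volt} then yield
\[
\|\cJ(I+K)f\|_{H^{\sigma,q}(D)}\asymp\|(I+K)f\|_{H^{\sigma,q}(\RR^+)}\asymp\|f\|_{H^{\sigma,q}(\RR^+)}\asymp[f].
\]
The last step uses $\|f\|_{L^q}\le\|z^{-\sigma}f\|_{L^q}\le C[f]$. By \eqref{decay} and \eqref{up}, $[(1-\chi)U(t,\cdot/\sqrt\nu)]\le C\nu$, so $[f^\nu(t)]=\nu^\gamma N_\alpha(t)+O(\nu)$. Now \eqref{two} follows from \eqref{rep}. The other assertions follow because $e^{sA}$ is strongly continuous on $H^{\sigma,q}(D)$ \cite[Proposition 4.3]{LMNT}.
\end{proof}

The rate $\nu^\gamma$ is attained unless the wall has moved with the inviscid flow all along.

\begin{proposition}\label{rate}
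Let $u_0\in W^{1,q}(D)$, $b=2\pi s_0(1)$, $t>0$ and $N_\alpha(t)<\infty$. Unless $\alpha=b1_{[0,\infty)}$ on $(-\infty,t)$, we have
\[
\|u^\nu(t)-u_0\|_{H^{\sigma,q}(D)}\asymp\nu^\gamma\qquad\text{as }\nu\searrow0 .
\]
\end{proposition}

\begin{proof}
Put $\tilde\alpha=\alpha-b1_{[0,\infty)}$ and $v=u_0-bx^\perp/2\pi$. Then
\[
u^\nu(t)-u_0=\Sn\tilde\alpha(t)+(e^{\nu tA}-I)v .
\]
Since $v$ lies in $W_0^{1,q}(D)$, the domain of $(-A)^{1/2}$ in $L^q$ \cite{Se}, the last term has norm $O(\nu^{(1-\sigma)/2})=o(\nu^\gamma)$. The profile of $1_{[0,\infty)}$ is $\operatorname{erfc}(y/2\sqrt t)$, so $N_{\tilde\alpha}(t)<\infty$.

It remains to see that $N_{\tilde\alpha}(t)>0$. The substitution $\xi=1/4s$ shows that $y^{-1}P_y\tilde\alpha(t)$ is a constant multiple of the Laplace transform, at $y^2$, of $\xi^{-1/2}\tilde\alpha(t-1/4\xi)$. This is a tempered distribution supported in $[1/4t,\infty)$. Its transform vanishes identically only if $\tilde\alpha=0$ on $(-\infty,t)$.
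\end{proof}

\section{Conditions on the angle of rotation}\label{s4}

Let $\beta\in\mathcal D'_\flat(\RR)$ satisfy $\beta'=\alpha$, so that $\beta/2\pi$ is the angle through which the wall has turned. If $\alpha$ is a Radon measure, we take $\beta(t)=\alpha([0,t))$. When $\beta$ is a locally bounded function, set
\begin{equation}\label{theta}
\Theta_\alpha(t)=\Bigl(\int_0^\infty\Bigl(\frac{|\beta(t)-\beta(t-s)|}{s^{1-\gamma}}\Bigr)^q\frac{ds}s\Bigr)^{1/q}.
\end{equation}

\begin{proposition}\label{angle}
If $\beta$ is locally bounded, then $N_\alpha\le C\Theta_\alpha$. If $\alpha\ge0$, then $N_\alpha\asymp\Theta_\alpha$. The constants depend only on $\sigma$ and $q$.
\end{proposition}

\begin{proof}
We have $U(t,y)=\int_0^\infty\pa_sP_y(s)\,(\beta(t-s)-\beta(t))\,ds$. By \eqref{ker},
\[
y^{2\gamma}\bigl(|U|+|y\pa_yU|\bigr)\le C\int_0^\infty\Bigl(\frac{y^2}s\Bigr)^\gamma\kappa\Bigl(\frac{y^2}s\Bigr)\frac{|\beta(t)-\beta(t-s)|}{s^{1-\gamma}}\,\frac{ds}s .
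\]
Note that $\|y^{-\sigma}f\|_{L^q(dy)}=\|y^{2\gamma}f\|_{L^q(dy/y)}$. So \eqref{up} and Young's inequality on the multiplicative group give $N_\alpha\le C\Theta_\alpha$.

If $\alpha\ge0$, then $U(t,y)\ge cy^{-2}\alpha([t-2y^2,t-y^2))$. By \eqref{facts},
\[
\bigl\|s^{\gamma-1}\alpha([t-2s,t-s))\bigr\|_{L^q(ds/s)}\le CN_\alpha(t).
\]
Splitting $[t-s,t)$ into the intervals $[t-2^{1-j}s,t-2^{-j}s)$, $j\ge1$, we obtain $\Theta_\alpha(t)\le C\sum_j2^{-j(1-\gamma)}N_\alpha(t)$.
\end{proof}

For $\alpha\in L^1_{\rm loc}$, Hardy's inequality gives
\begin{equation}\label{hardy}
\Theta_\alpha(t)^q\le C\int_0^t|\alpha(t-s)|^q\,s^{\gamma q-1}\,ds .
\end{equation}

\begin{proposition}\label{unif}
Let $u_0\in H^{\sigma,q}(D)$. The limit \eqref{vv} is uniform on $[0,T]$ if $\beta$ is H\"older continuous on $(-\infty,T]$ of some order greater than $1-\gamma$, or if $\alpha$ belongs to the Lorentz space $L^{1/\gamma,q}$. Conversely, if $\alpha\in\mathcal D'_\flat(\RR)$ and the limit is uniform on $[0,T]$, then $\beta$ is H\"older continuous of order $1-\gamma$ on $(-\infty,T)$.
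\end{proposition}

\begin{proof}
In the first case $\Theta_\alpha$ is bounded on $[0,T]$ by inspection. In the second, the rearrangement inequality bounds the integral in \eqref{hardy} by $\int_0^\infty(s^\gamma\alpha^*(s))^q\,ds/s$.

For the converse, Proposition \ref{crit} and \eqref{facts} give $\|y^{-\sigma}U(t)\|_{L^q}\le C$ for $t\le T$. Let $\psi_h(y)=y\chi(y/h)$ and
\[
F_h(t)=\int_0^\infty U\psi_h\,dy,\qquad G_h(t)=\int_0^\infty U\psi_h''\,dy .
\]
By H\"older's inequality these functions are continuous, with $|F_h|\le Ch^{2-2\gamma}$ and $|G_h|\le Ch^{-2\gamma}$. When $U$ is paired with a test function of $t$, it becomes smooth up to $y=0$, with boundary value given by $\alpha$. We may therefore integrate by parts in $\pa_tU=\pa_y^2U$, and we find $F_h'=\alpha+G_h$ on $(-\infty,T)$. Hence
\[
|\beta(t)-\beta(t')|\le Ch^{2-2\gamma}+C|t-t'|h^{-2\gamma}.
\]
Take $h^2=|t-t'|$.
\end{proof}

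\noindent{\it Remark.} H\"older order $1-\gamma$ does not suffice, since $\alpha=|t-1|^{-\gamma}1_{[0,1)}$ has $\Theta_\alpha(1)=\infty$. The Lorentz condition is the best one invariant under rearrangement: if $\alpha\in L^1(0,T)\setminus L^{1/\gamma,q}$, then the increasing rearrangement of $|\alpha|$ has $\Theta(T)=\infty$.

\section{Exceptional times}\label{s5}

With $G_a$ the Bessel kernel on $\RR$, $0<a<1$ and $1<\tau\le1/a$, let
\[
\Cp_{a,\tau}(E)=\inf\{\|f\|_{L^\tau}^\tau:f\ge0,\ G_a*f\ge1\text{ on }E\}.
\]
We recall some facts from \cite[\S2.3]{AH}. This capacity is countably subadditive and outer regular, and it is inner regular on Borel sets. A set $E$ is null if and only if there is $0\le f\in L^\tau$ with
\begin{equation}\label{null}
\int_{|h|<1}f(t+h)\,|h|^{a-1}\,dh=\infty\qquad\text{for all }t\in E.
\end{equation}

\begin{proposition}\label{except}
Let $1\le p\le1/\gamma$, $u_0\in H^{\sigma,q}(D)$, and $E\subset(0,\infty)$. There exists $\alpha\in L^p_{\rm loc,\flat}(\RR)$ for which \eqref{vv} fails at every $t\in E$ if and only if \eqref{exc} holds. For $p=1$, the same sets arise if $\alpha$ is allowed to be a Radon measure.
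\end{proposition}

\begin{proof}
We use Propositions \ref{crit} and \ref{angle}. Since $\Theta_\alpha\le\Theta_{|\alpha|}$, for necessity it suffices to show that the Borel set $E_\alpha=\{\Theta_\alpha=\infty\}$ satisfies \eqref{exc} when $\alpha\ge0$ has compact support. For sufficiency we must find $0\le\alpha\in L^p_\flat$ with $E\subset E_\alpha$. Countably many such functions can be normalized and summed, so we may assume that $\overline E$ is a compact subset of $(0,\infty)$. Put $d=1-\gamma p$.

\medskip\noindent{\it The case $q<p\le1/\gamma$.}
Necessity follows from \eqref{hardy} and \eqref{null}, with $f=\alpha^q$. Conversely, take $f\in L^{p/q}$ as in \eqref{null}, with $a=\gamma q$. Let $M$ be the uncentered maximal operator, and set $\alpha=(Mf)^{1/q}1_{[0,\infty)}\in L^p$. On $[t-s,t]$ we have $Mf\ge(2s)^{-1}\int_{t-s}^{t+s}f$. Thus for $t\in E$,
\[
\Theta_\alpha(t)^q\ge\frac12\int_0^ts^{\gamma q-2}\Bigl(\int_{t-s}^{t+s}f\Bigr)ds\ge c\int_{|h|<t/2}f(t+h)|h|^{\gamma q-1}\,dh=\infty .
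\]

\medskip\noindent{\it The case $1<p\le q$.}
Suppose $\mathcal H^d(E_\alpha)>0$. By Frostman's lemma, $E_\alpha$ carries a measure $m\ne0$ with $m(I)\le|I|^d$ for all intervals $I$. Then
\[
m(I)\sum_{2^{-j}\le|I|}2^{-j\gamma p}\le C|I|,
\]
so $\sum_{j\ge0}2^{-j\gamma p}\,m\otimes\delta_{2^{-j}}$ is a Carleson measure on the upper half plane. Let $M_j(t)$ be the mean of $\alpha$ over $[t-2^{-j},t]$. Carleson's embedding theorem gives
\[
\int\sum_{j\ge0}\bigl(2^{-j\gamma}M_j\bigr)^p\,dm\le C\|\alpha\|_{L^p}^p .
\]
But $\Theta_\alpha^q\le C\sum_{j\ge0}(2^{-j\gamma}M_j)^q+C\|\alpha\|_{L^1}^q$, and $\ell^p\subset\ell^q$. So $\Theta_\alpha<\infty$ $m$-a.e., a contradiction.

Conversely, if $\mathcal H^d(E)=0$, there are intervals $I_k$ with $\sum|I_k|^d<\infty$ that cover each point of $E$ infinitely often. Then $\alpha=1_{[0,\infty)}\sup_k|I_k|^{-\gamma}1_{3I_k}$ is in $L^p$. If $t\in I_k$ and $|I_k|<t$, the range $|I_k|/2<s<|I_k|$ contributes at least a fixed positive amount to the integral in \eqref{theta}. Hence $E\subset E_\alpha$.

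\medskip\noindent{\it The case $p=1$.}
Let $\Cp$ be the capacity in the last line of \eqref{exc}. For a finite measure $m\ge0$, define the Wolff potential and energy
\[
W^m_\eta(t)=\int_0^\eta\Bigl(\frac{m([t-s,t+s])}{s^d}\Bigr)^q\frac{ds}s,\qquad \mathcal E(m)=\int W_1^m\,dm .
\]
Duality and Wolff's inequality (\cite{HW}, \cite[\S\S2.5, 4.5]{AH}) give, for compact $F$,
\begin{equation}\label{wolff}
\Cp(F)\asymp\sup\bigl\{m(F)^{1+1/q}\,\mathcal E(m)^{-1/q}:\ m\ne0,\ \operatorname{supp}m\subset F\bigr\}.
\end{equation}

Let $\alpha\ge0$ be a finite measure and suppose $\Cp(E_\alpha)>0$. Then $E_\alpha$ carries a measure $m\ne0$ of finite energy. For $m$-a.e.\ $t$ we have $W_1^m(t)<\infty$ and, by the differentiation theorem for measures, $\alpha([t-s,t+s])\le C_t\,m([t-s,t+s])$ for $s\le1$. Then $\Theta_\alpha(t)<\infty$, a contradiction.

For the converse we need a density, with its mass in the past of each point of $E$. Let $G$ be open, with compact closure in $(0,\infty)$. We shall find $0\le\alpha_G\in L^1_\flat$ such that
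\begin{equation}\label{goal}
\|\alpha_G\|_{L^1}\le C\Cp(G),\qquad \Theta_{\alpha_G}\ge c\ \text{ on }G.
\end{equation}
Given this, choose $G_n\supset E$ with $\Cp(G_n)\le4^{-n}$ and take $\alpha=\sum2^n\alpha_{G_n}$.

If $I$ runs over the intervals $[ks,(k+1)s)$, $k\in\mathbb Z$, then
\begin{equation}\label{grid}
\int m([t-s,t+s])^q\,dm(t)\asymp\sum_Im(I)^{q+1}.
\end{equation}
If $m$ has no atoms, then $m(I)^{q+1}=(q+1)\int_Im(I\cap(-\infty,t))^q\,dm(t)$. For such $m$, therefore,
\begin{equation}\label{onesided}
\mathcal E(m)\le C\int\Theta_m^q\,dm .
\end{equation}

Split each component of $G$ at its midpoint, and then dyadically toward both ends, into half-open intervals $J$. Each $J$ has a right neighbor $J^+$ with $|J|/2\le|J^+|\le2|J|$, and the $J^+$ cover $G$. Fix a finite family $\mathcal F$ of these intervals. Start from the zero measure and go through $\mathcal F$ from left to right. If $m'$ is the measure built so far, add $|J|^{-\gamma}1_J\,dt$ to it if $\Theta_{m'}(t_J)<1$ for some $t_J\in J^+$, and otherwise skip $J$. Call the result $m$.

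Let $J\in\mathcal F$, $h=|J|$ and $t\in J^+$. If $J$ was skipped, then $\Theta_m(t)\ge1$. If not, then $m([t-s,t))\ge h^d$ for $s\ge3h$. In either case $\Theta_m(t)\ge c_0$, where $c_0>0$ depends only on $\gamma$ and $q$.

If $J$ was not skipped and $t\in J$, then
\[
m([t-s,t))\le\begin{cases}2h^{-\gamma}s,& s\le h/2,\\ h^d+m'([t_J-7s,t_J)),& s>h/2.\end{cases}
\]
So $\Theta_m\le C$ $m$-a.e. By \eqref{onesided}, $\mathcal E(m)\le Cm(\RR)$, and \eqref{wolff} then gives $m(\RR)\le C\Cp(G)$.

Now let $\mathcal F$ exhaust the intervals, and pass to a weak$^*$ limit along a subsequence. The limit, again called $m$, satisfies $m(\RR)\le C\Cp(G)$. It has finite energy, by \eqref{grid} and Fatou's lemma. The densities of the approximating measures are uniformly bounded near each point of $G$, so dominated convergence gives $\Theta_m\ge c_0$ on $G$.

It remains to replace $m$ by a function. Since $\mathcal E(m)<\infty$, Egorov's theorem lets us write $m=\sum_{k\ge1}m_k$, where $m_k$ is the restriction of $m$ to a compact set $F_k$ on which $W^m_\eta\to0$ uniformly as $\eta\searrow0$. If $t'$ is a point of $F_k$ nearest to $t$, then $m_k([t-s,t))\le m([t'-2s,t'+2s])$ for all $s$. So we can choose $0<\eta_k<\inf G$ with
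\[
\sup_{t\in\RR}\ \bigl\|s^{-d}m_k([t-s,t))\bigr\|_{L^q((0,\eta_k),\,ds/s)}\le2^{-k-1}c_0 .
\]
Let $\alpha_k(t)=\eta_k^{-1}m_k([t,t+\eta_k])$ and $\alpha_G=\sum\alpha_k$. Then $\|\alpha_G\|_{L^1}=m(\RR)$, and $\int_{t-2s}^t\alpha_k\ge m_k([t-s,t))$ for $s\ge\eta_k$. Minkowski's inequality gives $\Theta_m\le2\Theta_{\alpha_G}+c_0/2$, which proves \eqref{goal}.
\end{proof}

\noindent{\it Remark.} In all three cases the largest Hausdorff dimension of a set satisfying \eqref{exc} is $1-\gamma p$; see \cite[\S5.1]{AH}. For the energy norm it is $1-p/4$.

\section{A criterion for vorticity concentration}\label{s6}

For $\alpha\in\mathcal D'_\flat(\RR)$, define the Borel set
\[
\cG_\alpha=\Bigl\{t>0:\int_0^1|\pa_yU(t,y)|\,dy<\infty\Bigr\}.
\]
For $t\in\cG_\alpha$ the limit $U(t,0+)$ exists. It equals $\alpha(t-)$ if $\alpha$ is a locally integrable function with a left limit at $t$.

\begin{proposition}\label{vcrit}
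Assume $u_0\in L^2(D)$, $\rot u_0\in L^1(D)$ and $\alpha\in\mathcal D'_\flat(\RR)$. If $t\in\cG_\alpha$, then
\[
\lim_{\nu\searrow0}\rot u^\nu(t)=\rot u_0+\bigl(U(t,0+)-b\bigr)\mu,
\]
weak$^*$ as measures on $\overline D$. If $t>0$ is not in $\cG_\alpha$, then $\rot u^\nu(t)\notin L^1(D)$ for every $\nu$.
\end{proposition}

\begin{proof}
The function $\rot e^{\nu tA}u_0$ is smooth on $\overline D$ and tends weak$^*$ to $\rot u_0-b\mu$ \cite[Proposition 9.6]{LMNT}. For the other term in \eqref{split} we use \eqref{rep} and
\[
\rot\cJ w=-\frac1{2\pi|x|}\,\pa_z\bigl((1-z)^{1/2}w\bigr),\qquad z=1-|x|.
\]
With \eqref{volt}, this shows that $\rot\Sn\alpha(t)\in L^1(D)$ if and only if $f^\nu(t)\in W^{1,1}(\RR^+)$, that is, if and only if $t\in\cG_\alpha$.

In that case $f^\nu$, $z\pa_zf^\nu$, $Kf^\nu$ and $\pa_zKf^\nu$ are all $O(\sqrt\nu)$ in $L^1$. If $\varphi\in C(\overline D)$ has mean $\bar\varphi(r)$ on $|x|=r$, it follows that
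\[
\int_D\varphi\,\rot\Sn\alpha(t)\,dx=-\int_0^{1/(2\sqrt\nu)}\bar\varphi(1-\sqrt\nu\,y)\,\pa_yU(t,y)\,dy+O(\sqrt\nu).
\]
This tends to $U(t,0+)\bar\varphi(1)$.
\end{proof}

Membership of $t$ in $\cG_\alpha$ depends only on $\alpha$ near $t$. Indeed, if $\alpha$ vanishes near $t$, then $U(t,\cdot)$ is smooth up to $y=0$. Moreover \eqref{ker} and $\int\pa_yP_y\,ds=0$ give, for a function $f$ and any constant $\ell$,
\begin{equation}\label{loc}
\int_0^1|\pa_yP_yf(t)|\,dy\le C\int_0^\infty|f(t-s)-\ell|\,\min(s^{-1},s^{-3/2})\,ds .
\end{equation}

Let $\varpi$ be positive, nondecreasing and concave on $(0,\infty)$, with $\varpi(0+)=0$. Denote by $C^\varpi$ the set of $\alpha$, supported in $[0,\infty)$, such that $|\alpha(t)-\alpha(t')|\le C\varpi(t-t')$ for $t>t'\ge0$. By monotonicity, for each $\Lambda>1$,
\begin{equation}\label{cond}
\eqref{half}\iff\sum_{k\ge0}2^{k/2}\,\varpi\bigl(\Lambda^{-2^k}\bigr)<\infty .
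\end{equation}

\begin{proposition}\label{mod}
Let $\alpha\in C^\varpi$. Under \eqref{dini}, $\cG_\alpha=(0,\infty)$. Under \eqref{half}, almost every $t>0$ lies in $\cG_\alpha$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{loc}. For the second, we may multiply $\alpha$ by a cutoff in $C_0^\infty(0,\infty)$. By \eqref{semi} and Plancherel's theorem, for $0<\eta<1$,
\[
\int_0^\eta\|\pa_yU\|_{L^2(dt)}^2\,y\,dy\le C\int\min(1,\eta^2|\xi|)\,|\hat\alpha|^2\,d\xi\le C\eta+C\int_{|\xi|>1/\eta}|\hat\alpha|^2\,d\xi .
\]
The last integral is at most $C\sup_{0<h\le\eta}\|\alpha(\cdot+h)-\alpha\|_{L^2}^2\le C\varpi(\eta)^2$. With $\eta_k=2^{-2^k}$, the Cauchy-Schwarz inequality gives
\[
\int_{\eta_{k+1}}^{\eta_k}\|\pa_yU\|_{L^2(dt)}\,dy\le C\,2^{k/2}\bigl(\eta_k^{1/2}+\varpi(\eta_k)\bigr).
\]
This is summable by \eqref{cond}, so $\int_0^{1/2}|\pa_yU|\,dy$ belongs to $L^2(dt)$.
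\end{proof}

In particular, for the Brownian driving considered in \cite[\S6]{LMNT}, almost surely \eqref{conc} holds for all $t>0$.

\section{Driving motions bounded from one side}\label{s7}

\begin{proposition}\label{bour}
Let $\alpha\in\mathcal D'_\flat(\RR)$ be real, and bounded from above or from below on a nonempty open interval $J\subset(0,\infty)$. Then $\cG_\alpha\cap J$ has Hausdorff dimension $1$.
\end{proposition}

We shall construct a random time that lies in $\cG_\alpha$ almost surely. It is the limit of a Markov chain which, following Bourgain \cite{B1,B2}, is biased so that the expected value of the profile drops whenever the profile varies. Positivity then limits the total variation.

Let a dot denote the derivative in the subscript of $P_y$ and of $U_y=U(\cdot,y)$. In place of Harnack's inequality we have
\begin{equation}\label{harn}
P_z\le\frac zy\,P_y,\qquad |\dot P_z|\le\frac z{y(z-y)}\,P_y,\qquad\text{for }z>y>0 .
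\end{equation}
Indeed, $P_z=(z/y)e^{-(z^2-y^2)/4s}P_y$ and $|\dot P_z|\le z^{-1}\max(1,z^2/2s)P_z$, while
\[
\frac{z^2}{2s}\,e^{-(z^2-y^2)/4s}\le\frac{2z^2}{e(z^2-y^2)}\le\frac z{z-y}.
\]
There is no bound $|\dot P_y|\le C_yP_y$. Each use of \eqref{harn} thus lowers the subscript, and we must keep the total loss finite.

\begin{proof}[Proof of Proposition \ref{bour}]
We may change the sign of $\alpha$, add a constant on $[0,\infty)$, multiply by a nonnegative cutoff, and shrink $J$. By locality, this reduces us to the case where $\alpha$ is a finite positive measure. Fix $t_0\in J$, $\delta\in(0,1)$ and $y_0>0$, and put $y_n=2^{-n}y_0$.

\medskip\noindent{\it Step 1. The chain.}
For $n\ge1$, define
\[
g_n=\int_{3y_n}^{11y_n}|\dot U_z|\,dz,\qquad B_nf=P_{y_n}\int_{3y_n}^{11y_n}(\operatorname{sgn}\dot U_z)\,\dot P_{z-y_n}f\,dz .
\]
Then $B_n1=0$ and $B_nU_{y_n}=P_{y_n}g_n$. By \eqref{harn}, $|\dot P_{z-y_n}|\le2y_n^{-1}P_{y_n}$ in this integral, so
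\[
|B_nf|\le16P_{2y_n}|f|\le32P_{y_n}|f|.
\]
Therefore $\Pi_n=P_{y_n}-\frac\delta{32}B_n$ is a Markov kernel, and
\begin{equation}\label{pi}
0\le\Pi_n\le(1+\delta)P_{y_n},\qquad \Pi_nU_{y_n}=U_{y_{n-1}}-\frac\delta{32}P_{y_n}g_n .
\end{equation}
Let $X_0=t_0$, and let $X_n$ be drawn from $\Pi_n(X_{n-1},\cdot)$. The sequence $X_n$ decreases, and
\[
\EE(X_{n-1}-X_n)^{1/4}\le2\int s^{1/4}P_{y_n}(s)\,ds=Cy_n^{1/2}.
\]
So it converges almost surely to a finite limit $X$, with $\EE(t_0-X)^{1/4}\le Cy_0^{1/2}$. We fix $y_0$ so small that $X\in J$ with positive probability. Since $U\ge0$, telescoping the identity in \eqref{pi} gives
\begin{equation}\label{tele}
\sum_{n\ge1}\EE\bigl[P_{y_n}g_n(X_{n-1})\bigr]\le\frac{32}\delta\,U_{y_0}(t_0)<\infty .
\end{equation}

\medskip\noindent{\it Step 2. Passing from $X_{n-1}$ to $X$.}
We claim that, for bounded Borel $g\ge0$ and $n\ge1$,
\begin{equation}\label{key}
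\EE\bigl[P_{5y_n}g(X)\bigr]\le C\,\EE\bigl[P_{y_n}g(X_{n-1})\bigr],
\end{equation}
with $C$ an absolute constant.

Let $y_k\le y<z$. In $B_kP_zg$ only kernels $\dot P_{z'}$ with $z'\ge z$ occur, and $z'/(z'-y)\le z/(z-y)$. So \eqref{harn} gives
\[
|B_kP_zg|\le\frac{8y_kz}{y(z-y)}P_{y+y_k}g\le\frac{16y_kz}{y(z-y)}P_yg .
\]
Also $P_{y_k}P_zg\le\frac{z+y_k}yP_yg$. Hence
\begin{equation}\label{step}
\Pi_kP_zg\le\frac zy\Bigl(1+\frac{2y_k}{z-y}\Bigr)P_yg .
\end{equation}
Put $z_{n-1}=y_n$, and $z_k=z_{k-1}+\sqrt{y_ky_n}$ for $k\ge n$. Then $y_n\le z_k<5y_n$. Applying \eqref{step} with $(y,z)=(z_{k-1},z_k)$ and iterating, we get
\[
\EE\bigl[P_{z_k}g(X_k)\bigr]\le5\prod_{j\ge0}\bigl(1+2\cdot2^{-j/2}\bigr)\ \EE\bigl[P_{y_n}g(X_{n-1})\bigr].
\]
The function $P_{5y_n}g$ is continuous and at most $5P_{z_k}g$. Fatou's lemma, as $k\to\infty$, now yields \eqref{key}.

\medskip\noindent{\it Step 3. Conclusion.}
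By the semigroup property, $P_{5y_n}g_n\ge\int_{8y_n}^{16y_n}|\dot U_z|\,dz$. So \eqref{tele} and \eqref{key} give
\[
\EE\int_0^{8y_0}|\dot U_z(X)|\,dz<\infty .
\]
Thus $X\in\cG_\alpha\cap J$ with positive probability.

Next let $I=[a,a+y_n^2]$ and $g=1_{[a-2y_n^2,\,a]}$. On $I$ we have
\[
P_{5y_n}g\ge\int_{y_n^2}^{2y_n^2}P_{5y_n}(s)\,ds=c>0 .
\]
By \eqref{key} and \eqref{pi},
\[
\mathbb P(X\in I)\le C(1+\delta)^nP_{y_1+\dots+y_n}g(t_0)\le C(1+\delta)^ny_0^{-2}\|g\|_{L^1}\le C(1+\delta)^n4^{-n}.
\]
Hence $\mathbb P(X\in I)\le C|I|^{1-\log_4(1+\delta)}$ for every interval $I$, where $C$ now depends on $y_0$. The mass distribution principle gives $\dim(\cG_\alpha\cap J)\ge1-\log_4(1+\delta)$. Let $\delta\searrow0$.
\end{proof}

\section{Failure of vorticity concentration}\label{s8}

We show in turn that \eqref{dini}, \eqref{half}, and the bound in Proposition \ref{bour} are sharp.

\begin{proposition}\label{nodini}
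If \eqref{dini} fails, there is a real $\alpha\in C^\varpi$ with $1\notin\cG_\alpha$.
\end{proposition}

\begin{proof}
Let $\alpha(1-s)=\varpi(s)s^i$ for $0<s\le1$, and $\alpha=0$ elsewhere. By concavity $\varpi(s)\min(1,h/s)\le\varpi(h)$, so $\alpha\in C^\varpi$. For $\zeta=\ep-i$ with $0<\ep<1$, integration by parts and Fubini's theorem give
\[
\int_0^\infty y^{2\zeta}\,\pa_yU(1,y)\,dy=-\frac{\zeta\,4^\zeta\,\Gamma(\zeta+1/2)}{\sqrt\pi}\int_0^1s^{\ep-1}\varpi(s)\,ds .
\]
The right side is unbounded as $\ep\searrow0$. In view of \eqref{decay}, $\pa_yU(1,\cdot)$ is not integrable near $0$. So the real or the imaginary part of $\alpha$ has the required property.
\end{proof}

The other two examples use two consequences of \eqref{prof} and \eqref{semi}:
\begin{equation}\label{osc}
\int_0^\infty P_y(s)\min(1,\lambda s)\,ds\le2y\sqrt\lambda,\qquad P_y(\cos\lambda\,\cdot)(t)=e^{-\zeta}\cos(\lambda t-\zeta),
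\end{equation}
where $\zeta=y\sqrt{\lambda/2}$. Let $I(\lambda)$ be the interval of $y$ on which $1\le\zeta\le8$. For every $t$, the last function in \eqref{osc} has oscillation at least $e^{-8}$ on $I(\lambda)$. These intervals are disjoint for frequencies whose ratios are at least $100$.

We shall construct periodic functions on $\RR$ and multiply them by $1_{[0,\infty)}$. By \eqref{loc}, this does not affect the finiteness of the variation at any $t>0$.

\begin{proposition}\label{nohalf}
If \eqref{half} fails, there are real $\alpha_\theta\in C^\varpi$, $0\le\theta<\pi$, for which the sets $\cG_{\alpha_\theta}$ are pairwise disjoint. In particular, all but countably many of these sets have measure zero.
\end{proposition}

\begin{proof}
It suffices to find a complex periodic function $F$, with modulus of continuity $C\varpi$, such that $y\mapsto P_yF(t)$ has infinite variation near $0$ for every $t$. We then take $\alpha_\theta=\operatorname{Re}(e^{i\theta}F)1_{[0,\infty)}$, since $F1_{[0,\infty)}$ is a linear combination of any two of these.

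Let $\Lambda\ge100$ be an integer, to be chosen large. Put $\lambda_j=\Lambda^j$, $h_k=\Lambda^{-2^{k+1}}$, and $c_k=\varpi(h_k)-\varpi(h_{k+1})$ for $k\ge0$. Since $\sum_k2^{k/2}\varpi(h_k)\le4\sum_k2^{k/2}c_k$, \eqref{cond} gives
\begin{equation}\label{div}
\sum_k2^{k/2}c_k=\infty .
\end{equation}
Replace $c_k$ by $0$ whenever $c_k<2^{-k}$; this preserves \eqref{div}. Using the classical imaginary Riesz products \cite{Z}, set
\[
F_k(t)=\prod_{2^k\le j<2^{k+1}}\bigl(1+i2^{-k/2}\cos\lambda_jt\bigr),\qquad F=\sum_kc_k(F_k-1).
\]
All partial products have modulus between $1$ and $2$, and $F_k$ has degree at most $1/h_k$.

By Bernstein's inequality, $|F(t+h)-F(t)|\le4\sum_kc_k\min(1,h/h_k)$. The terms of this sum with $h_k\le h$ add up to at most $\varpi(h)$. If there are other nonzero terms, let $n$ be the last of their indices. Since $h_n=h_{n-1}^2$ and $h_{n-1}\le2^{-n}\le c_n$,
\[
\sum_{k<n}\frac{c_k}{h_k}\le\frac C{h_{n-1}}\le C\,\frac{c_n}{h_n}.
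\]
So those terms add up to at most $C\varpi(h_n)h/h_n\le C\varpi(h)$. Thus $F$ has the required modulus of continuity.

Telescoping the products gives a uniformly convergent series $F=\sum_{j\ge1}d_j$, with $d_j=H_j\cos\lambda_jt$. Here $H_j$ is a trigonometric polynomial of degree at most $2\lambda_{j-1}$, and
\[
\ep_j\le|H_j|\le2\ep_j,\qquad \ep_j=2^{-k/2}c_k\quad\text{for }2^k\le j<2^{k+1}.
\]
By \eqref{div}, $\sum\ep_j=\infty$. For $y\in I(\lambda_j)$ and $\zeta=y\sqrt{\lambda_j/2}$ we have, with absolute constants,
\begin{align*}
|P_yd_l(t)-d_l(t)|&\le C\ep_l\Lambda^{-(j-l)/2},\qquad l<j,\\
|P_yd_j(t)-H_j(t)e^{-\zeta}\cos(\lambda_jt-\zeta)|&\le C\ep_j\Lambda^{-1/2},\\
|P_yd_l(t)|&\le C\ep_l\Lambda^{-(l-j)},\qquad\ \ \ l>j.
\end{align*}
The first two estimates follow from Bernstein's inequality and \eqref{osc}. For the third, $d_l$ has no frequencies in $(-\lambda_l/2,\lambda_l/2)$, so by Bohr's inequality it has a primitive bounded by $C\ep_l/\lambda_l$; and $\|\pa_sP_y\|_{L^1}=Cy^{-2}$.

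Summing the oscillations over the intervals $I(\lambda_j)$, we obtain
\[
\sum_{j\le n}\int_{I(\lambda_j)}|\pa_yP_yF(t)|\,dy\ge\bigl(e^{-8}-C\Lambda^{-1/2}\bigr)\sum_{j\le n}\ep_j-C\sup_l\ep_l .
\]
For $\Lambda$ large, this tends to infinity with $n$.
\end{proof}

\begin{proposition}\label{never}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. There is a real $\alpha\in L^2_{\rm loc,\flat}(\RR)$ with $\Phi(|\alpha|)\in L^1_{\rm loc}(\RR)$ and $\cG_\alpha=\emptyset$.
\end{proposition}

\begin{proof}
Choose $R_1\ge2$ and $R_{n+1}\ge2R_n$ with $R_n^2\ge\Phi(2n+2)$, and let $\Psi(x)=\sum_n\arctan(x/R_n)$. Then $\Psi$ is odd and unbounded, $0<\Psi'\le1$, and $|\Psi''|\le1$. Since $|\Psi(x)|\le2n+2$ for $|x|\le R_{n+1}$, we have $\Phi(|\Psi(x)|)\le\Phi(2)+x^2$.

For integers $1=\lambda_0<\lambda_1<\cdots$, to be chosen, let
\[
\phi_j(t)=\sum_{l=1}^j\frac{\cos\lambda_lt}l,\qquad \phi=\lim\phi_j\ \text{ in }L^2_{\rm loc},\qquad G=\Psi(\phi).
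\]
Then $\alpha=G1_{[0,\infty)}$ has the required integrability.

With $\theta_l$ independent and uniformly distributed on $[0,2\pi]$, put
\[
\Psi_j(x)=\EE\,\Psi\Bigl(x+\sum_{l>j}\frac{\cos\theta_l}l\Bigr),\qquad G_j=\Psi_j(\phi_j).
\]
Then $|\Psi_j'|,|\Psi_j''|\le1$, and $\Psi_j\to\Psi$, $\Psi_j'\to\Psi'$ uniformly. In particular $G_j\to G$ in $L^2_{\rm loc}$.

Since $\Psi_{j-1}(x)$ is the mean of $\Psi_j(x+j^{-1}\cos\theta)$ over $\theta$, the difference $G_j-G_{j-1}$ tends to $0$ weak$^*$ in $L^\infty(\RR)$ as $\lambda_j\to\infty$. The functions $P_y(t-\cdot)$, for $0\le t\le2\pi$ and $\lambda_{j-1}^{-1/2}\le y\le12$, form a compact subset of $L^1(\RR)$. So we can choose $\lambda_j\ge100j^6\lambda_{j-1}$ inductively so that
\[
\|P_y(G_j-G_{j-1})\|_{L^\infty}\le2^{-j}\qquad\text{for }\lambda_{j-1}^{-1/2}\le y\le12 .
\]
It follows that $|P_yG-P_yG_j|\le2^{-j}$ for $y\in I(\lambda_j)$.

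Fix $t$ and put $x_j=\phi_{j-1}(t)$. By Taylor's formula,
\[
G_j(t-s)=\Psi_j(x_j)+\frac{\Psi_j'(x_j)}j\cos\lambda_j(t-s)+O\bigl(j^{-2}+j\min(1,\lambda_{j-1}s)\bigr).
\]
So \eqref{osc} gives, for $y\in I(\lambda_j)$ and $\zeta=y\sqrt{\lambda_j/2}$,
\[
P_yG(t)=\Psi_j(x_j)+\frac{\Psi_j'(x_j)}j\,e^{-\zeta}\cos(\lambda_jt-\zeta)+O(j^{-2}).
\]
If $(x_j)$ is unbounded, then $P_yG(t)$ is unbounded as $y\searrow0$. If $(x_j)$ is bounded, then $\liminf\Psi_j'(x_j)>0$, and the variation over $I(\lambda_j)$ is at least $c/j$ for large $j$. In both cases the variation near $y=0$ is infinite.
\end{proof}

\section{Two rotating circles}\label{s9}

Finally, consider the annulus $\mathcal A=\{\rho<|x|<1\}$, with boundary velocity $\alpha_1(t)x^\perp/2\pi$ on the outer circle and $\alpha_2(t)x^\perp/2\pi$ on the inner one, as in \cite[\S13]{LMNT}. On the disk, every continuous driving motion produces \eqref{conc} on a set of times of dimension one. On the annulus this fails completely.

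\begin{proposition}\label{ann}
Let $u_0\in L^2(\mathcal A)$ be of the form \eqref{data}, and let $\alpha_1,\alpha_2\in\mathcal D'_\flat(\RR)$. For $t>0$, we have $\rot u^\nu(t)\in L^1(\mathcal A)$ if and only if $t\in\cG_{\alpha_1}\cap\cG_{\alpha_2}$. If \eqref{half} fails, there are real $\alpha_1,\alpha_2\in C^\varpi$ for which $\rot u^\nu(t)\notin L^1(\mathcal A)$ for every $t>0$ and every $\nu$.
\end{proposition}

\begin{proof}
The construction in Proposition \ref{red} applies in two disjoint collars of the boundary circles. At the inner circle one uses
\[
z=|x|-\rho,\qquad \cJ w=\frac{\rho^{3/2}x^\perp}{2\pi|x|^{3/2}}\,w(z),\qquad Q(z)=\frac3{4(\rho+z)^2}.
\]
Thus, for $t>0$, $u^\nu(t)$ differs by a Lipschitz field from a sum of two terms of the form $\cJ(I+K)f^\nu$ with disjoint supports, one for each $\alpha_j$. The first assertion follows as in Proposition \ref{vcrit}. For the second, take two of the functions provided by Proposition \ref{nohalf}.
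\end{proof}

\begin{thebibliography}{GKLMN}\small

\bibitem[AH]{AH} D.~R.~Adams and L.~I.~Hedberg, {\it Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[BW]{BW} J.~Bona and J.~Wu, The zero-viscosity limit of the 2D Navier-Stokes equations, Stud. Appl. Math. 109 (2002), 265--278.

\bibitem[B1]{B1} J.~Bourgain, On the radial variation of bounded analytic functions on the disc, Duke Math. J. 69 (1993), 671--682.

\bibitem[B2]{B2} J.~Bourgain, Boundedness of variation of convolution of measures, Math. Notes 54 (1993), 995--1001.

\bibitem[FMR]{FMR} J.~Fromherz, P.~F.~X.~M\"uller and K.~Riegler, Bounding radial variation of positive harmonic functions on Lipschitz domains, arXiv:2501.18273.

\bibitem[GMM]{GMM} V.~Galbiati, A.~Mazzucato and R.~Montalto, The vanishing viscosity limit and boundary layers for symmetric fluid flows with anisotropic viscosity, arXiv:2606.17629.

\bibitem[GKLMN]{GKLMN} G.-M.~Gie, J.~Kelliher, M.~Lopes Filho, A.~Mazzucato and H.~Nussenzveig Lopes, The vanishing viscosity limit for some symmetric flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1237--1280.

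\bibitem[HW]{HW} L.~I.~Hedberg and T.~Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983), 161--187.

\bibitem[Hu]{Hu} F.~Hummel, Boundary value problems of elliptic and parabolic type with boundary data of negative regularity, arXiv:2001.04239.

\bibitem[J]{J} P.~W.~Jones, A complete bounded complex submanifold of $\mathbb C^3$, Proc. Amer. Math. Soc. 76 (1979), 305--306.

\bibitem[K1]{K1} J.~Kelliher, Vanishing viscosity and the accumulation of vorticity on the boundary, arXiv:0805.2402.

\bibitem[K2]{K2} J.~Kelliher, Observations on the vanishing viscosity limit, arXiv:1409.7716.

\bibitem[LV]{LV} N.~Lindemulder and M.~Veraar, The heat equation with rough boundary conditions and holomorphic functional calculus, arXiv:1805.10213.

\bibitem[LMN]{LMN} M.~Lopes Filho, A.~Mazzucato and H.~Nussenzveig Lopes, Vanishing viscosity limit for incompressible flow inside a rotating circle, Physica D 237 (2008), 1324--1333.

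\bibitem[LMNT]{LMNT} M.~Lopes Filho, A.~Mazzucato, H.~Nussenzveig Lopes and M.~Taylor, Vanishing viscosity limits and boundary layers for circularly symmetric 2D flows, Bull. Braz. Math. Soc. 39 (2008), 471--513; arXiv:0709.2056.

\bibitem[Mat]{Mat} S.~Matsui, Example of zero viscosity limit for two dimensional nonstationary Navier-Stokes flows with boundary, Japan J. Indust. Appl. Math. 11 (1994), 155--170.

\bibitem[MT]{MT} A.~Mazzucato and M.~Taylor, Vanishing viscosity limits for a class of circular pipe flows, Comm. Partial Differential Equations 36 (2011), 328--361.

\bibitem[MH]{MH} P.~Mozolyako and V.~P.~Havin, Boundedness of a variation of the positive harmonic function along the normals to the boundary, St. Petersburg Math. J. 28 (2017), 345--375.

\bibitem[R]{R} W.~Rudin, The radial variation of analytic functions, Duke Math. J. 22 (1955), 235--242.

\bibitem[Se]{Se} R.~Seeley, Interpolation in $L^p$ with boundary conditions, Studia Math. 44 (1972), 47--60.

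\bibitem[SW]{SW} E.~M.~Stein and G.~Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.

\bibitem[St]{St} R.~Strichartz, Multipliers on fractional Sobolev spaces, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem[W]{W} X.~Wang, A Kato type theorem on zero viscosity limit of Navier-Stokes flows, Indiana Univ. Math. J. 50 (2001), 223--241.

\bibitem[Z]{Z} A.~Zygmund, {\it Trigonometric Series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}
\end{document}
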